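\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Span}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Residual $q$-Fano Planes from Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is not known whether a $q$-analog of the Fano plane exists for any $q$.
Etzion and Hooker constructed, for every prime power $q$, a large family of
designs with the parameters of its residual. A second existence proof, by
orbits of a special linear group, was given by Buratti, Kiermaier, Kurz,
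Naki\'c, and Wassermann. In this paper existence is proved in one paragraph:
the blocks through a given 2-subspace correspond to the solutions of a single
linear equation. The theorem of Etzion and Hooker on their whole family is then
proved by a short count of linear maps, which needs neither matrix
representations nor a parallelism.
\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power and $\F_q$ is the field of order $q$.
Subspaces, dimensions, linear maps, and spans $\Span{\cdot}$ are taken over
$\F_q$ unless another field is named. A $k$-\emph{subspace} is a subspace of
dimension $k$. A \emph{$q$-Steiner system} $\dS_q(t,k,n)$ is a family of
$k$-subspaces of $\F_q^n$ which covers every $t$-subspace exactly once.

The first nontrivial example with $t \geq 2$ was an $\dS_2(2,3,13)$, found
in~\cite{BEOVW}. Keevash, Sah, and Sawhney~\cite{KSS} later settled the
existence problem for $n$ large in terms of the other parameters. The smallest
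case is the \emph{$q$-Fano plane} $\dS_q(2,3,7)$, and it remains open for every
$q$; see~\cite{Kur26} for a recent account. Etzion~\cite{Etz18} proposed to
study it through its projection to $\F_q^6$, which consists of a derived design
and a residual design. Etzion and Hooker~\cite[Theorem~3]{EtHo18} then proved
that designs with the parameters of these two exist for all $q$. Their
construction allows many choices. It starts from a parallelism of $\F_q^4$,
whose existence is quoted from~\cite{Beu74}, and it is verified through 23
lemmas, with subspaces written as matrices of a prescribed form.

The simplest earlier existence proof known to us is due to Buratti, Kiermaier,
Kurz, Naki\'c, and Wassermann~\cite[Theorem~4 and Remark~1]{BKKNW}. It is a
special case of their construction of $q$-analogs of group divisible designs,
a subject continued in~\cite{WZW26}. They count the 2-subspaces and the
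3-subspaces of $\F_{q^2}^3$ whose bases are independent over $\F_{q^2}$. They
show that $\mathrm{SL}(3,q^2)$ is transitive on the former and has $q+1$ orbits
of equal length on the latter, distinguished by a determinant. One orbit is
taken as the set of blocks, and its index is found by double counting. This
argument depends on the symmetry of one particular design, and it does not give
the theorem of~\cite{EtHo18} on the family constructed there.

In this paper we simplify both proofs. For existence (Theorem~\ref{thm:det}) we
use the blocks and the determinant invariant of~\cite{BKKNW}, but we obtain the
index $q^2$ directly, as the size of a fibre of a linear map from a space with
$q^4$ elements onto a space with $q^2$ elements. The group, its orbits, the
enumeration of subspaces, and the double count all disappear. For the full
statement of~\cite{EtHo18} (Theorem~\ref{thm:main}) we keep the construction
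and the division of 2-subspaces into types given there. We isolate two
regularity properties of the ingredients, and from these the index follows in
three short cases. The designs are thus due to the earlier authors, and our
contribution is their verification. The two proofs are independent of each
other and use only linear algebra over $\F_q$ and $\F_{q^2}$.

Section~\ref{sec:residual} contains the definitions and the complete existence
proof. Section~\ref{sec:structures} prepares the ingredients for the general
construction, which is described and verified in
Section~\ref{sec:construction}. Section~\ref{sec:conclude} closes with two
questions.

\section{Derived and Residual $q$-Fano Planes}
\label{sec:residual}

A \emph{spread} of a vector space is a set of 2-subspaces which covers every
nonzero vector exactly once. Let $V$ have dimension 6.
Following~\cite{EtHo18}, we use these terms.

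\begin{itemize}
\item A \emph{derived $q$-Fano plane} is a spread $\cS$ of $V$.
\item A \emph{residual $q$-Fano plane} for $\cS$ is a set $\cR$ of 3-subspaces
of $V$, called \emph{blocks}, such that a 2-subspace lies in no block if it
belongs to $\cS$, and in exactly $q^2$ blocks otherwise.
\end{itemize}

\begin{theorem}
\label{thm:det}
A residual $q$-Fano plane exists for every prime power $q$. Namely, for
$V=\F_{q^2}^3$ one can take
$$
\cS=\{\F_{q^2}\,a ~:~ 0\neq a\in V\},\qquad
\cR=\{\Span{a,b,c} ~:~ a,b,c\in V,~\det(a,b,c)=1\}.
$$
\end{theorem}

\begin{proof}
The only member of $\cS$ containing $a\neq 0$ is $\F_{q^2}\,a$, so $\cS$ is a
spread. Given a 2-subspace $L=\Span{a,b}$, consider the linear map
$$
\varphi: V/L\longrightarrow \F_{q^2},\qquad \varphi(c+L)=\det(a,b,c).
$$
The determinants of two bases of a 3-subspace differ by a factor in $\F_q^*$.
Hence a 3-subspace $B\supset L$ is a block if and only if the 1-subspace $B/L$
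contains a vector, necessarily unique, on which $\varphi$ equals 1. The number
of blocks containing $L$ is therefore $|\varphi^{-1}(1)|$. If $L\in\cS$, then
$\varphi=0$ and this number is 0. Otherwise $a$ and $b$ are independent over
$\F_{q^2}$, so $\varphi$ is onto and the number is $q^4/q^2=q^2$.
\end{proof}

This settles existence. The next two sections treat the whole family
of~\cite{EtHo18}.

\section{Structures for the General Construction}
\label{sec:structures}

Write $V=U\oplus K$ with $\dim U=4$ and $\dim K=2$, and let $\pi:V\to U$ be the
projection with kernel $K$. For a subspace $W\subseteq U$, let $\Hom(W,K)$ be
the space of linear maps from $W$ to $K$. The \emph{graph} of $f\in\Hom(W,K)$
is
$$
\Gamma(f)=\{w+f(w) ~:~ w\in W\}.
$$
A subspace $L$ with $L\cap K=\{0\}$ is the graph of a unique map in
$\Hom(\pi(L),K)$, and $\Gamma(h)\subseteq\Gamma(g)$ holds exactly when $g$
extends $h$. This is the usual lifting of matrices to subspaces~\cite{SKK08}.

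The construction takes a spread $\cA$ of $U$, together with partitions of the
following two kinds.

\begin{enumerate}
\item[(P1)] The 2-subspaces of $U$ outside $\cA$ are partitioned into classes
$\cL_P$, one for each of the $q+1$ one-dimensional subspaces $P$ of $K$. Every
nonzero vector of $U$ lies in exactly $q$ members of each class.

\item[(P2)] For each $X\in\cA$, the space $\Hom(X,K)$ is partitioned into a
class $C_X$ and classes $C_{X,Y}$, one for each of the $q+1$ three-dimensional
subspaces $Y$ with $X\subset Y\subset U$. For all nonzero $x\in X$ and all
$z\in K$, the equation $f(x)=z$ has exactly one solution $f$ in $C_X$ and
exactly $q-1$ solutions in each $C_{X,Y}$.
\end{enumerate}

Both are easy to provide. The first lemma takes the place of the parallelism.
Its classes come from the classical pencil of linear complexes through a
regular spread.

\begin{lemma}
\label{lem:P1}
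There is a spread $\cA$ of $U$ with a partition satisfying {\rm (P1)}.
\end{lemma}

\begin{proof}
Identify $U$ with $\F_{q^2}^2$ and $K$ with $\F_{q^2}$, and let
$\cA=\{\F_{q^2}\,x : 0\neq x\in U\}$. Put a 2-subspace $\Span{x,y}\notin\cA$
into $\cL_P$, where $P=\Span{\det(x,y)}$; this does not depend on the basis.
For fixed $x\neq 0$ and $P=\Span{p}$, the members of $\cL_P$ through $x$
correspond to the solutions $y\in U/\Span{x}$ of $\det(x,y)=p$. There are
$q^3/q^2=q$ of them.
\end{proof}

Call a subspace $C$ of $\Hom(X,K)$ an \emph{extension code} if $f\mapsto f(x)$
is a bijection from $C$ to $K$ for each nonzero $x\in X$. Such a code has $q^2$
elements, and so it has $q^2-1=(q+1)(q-1)$ cosets other than itself.

\begin{lemma}
\label{lem:P2}
Every $X\in\cA$ has an extension code. Property {\rm (P2)} holds whenever each
$C_X$ is an extension code and its other cosets are distributed among the
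classes $C_{X,Y}$, with $q-1$ cosets in each class.
\end{lemma}

\begin{proof}
Identify both $X$ and $K$ with $\F_{q^2}$. The maps $x\mapsto ax$,
$a\in\F_{q^2}$, form an extension code. For any extension code, $f\mapsto f(x)$
is a bijection from each coset to $K$, so each coset contains one solution of
$f(x)=z$.
\end{proof}

\section{The General Construction of Residual $q$-Fano Planes}
\label{sec:construction}

Fix any spread $\cA$ of $U$ and any partitions satisfying (P1) and (P2). Put
$\dS_0=\{K\}$. The other three sets carry the type names used
in~\cite{EtHo18}.

\medskip
\noindent{\bf Type A:}
$\dS_{\cA}$ consists of the graphs $\Gamma(f)$ with $X\in\cA$ and $f\in C_X$.

\medskip
\noindent{\bf Types B and C:}
$\dS_{\cL}$ consists of the 3-subspaces $B$ for which $P=B\cap K$ has dimension
one and $\pi(B)\in\cL_P$.

\medskip
\noindent{\bf Type D:}
$\dS_{\cD}$ consists of the graphs $\Gamma(g)$ with $g\in\Hom(Y,K)$ and
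$g|_X\in C_{X,Y}$, where $(X,Y)$ runs over the pairs in (P2).

\medskip
Two 2-subspaces of a 3-subspace $Y$ have a nonzero vector in common, so $Y$
contains at most one member of $\cA$. Hence a member of $\dS_{\cD}$ determines
$X$, as well as $Y$ and $g$.

\begin{theorem}
\label{thm:main}
The set $\dS_0\cup\dS_{\cA}$ is a spread of $V$, and $\dS_{\cL}\cup\dS_{\cD}$
is a residual $q$-Fano plane for it.
\end{theorem}

\begin{proof}
A nonzero vector of $K$ lies in no graph. A vector $x+z$, with $0\neq x\in U$
and $z\in K$, lies in the graph of $f\in C_X$ if and only if $x\in X$ and
$f(x)=z$. Exactly one pair $(X,f)$ satisfies this, so $\dS_0\cup\dS_{\cA}$ is a
spread.

No block contains $K$. We count the blocks containing a 2-subspace $L\neq K$.

\smallskip
\noindent{\bf Case 1:} $L\cap K=P$ has dimension one.
Write $\pi(L)=\Span{x}$. A block $B\supset L$ is not a graph, so
$B\in\dS_{\cL}$, $B\cap K=P$, and $\pi(B)$ is one of the $q$ members of $\cL_P$
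through $x$. For each such member $\Span{x,y}$, the possible blocks are
$L+\Span{y+z}$ with $z\in K$. Two values of $z$ give the same block exactly
when they agree modulo $P$. The total is $q\cdot q=q^2$.

\smallskip
\noindent{\bf Case 2:} $L=\Gamma(h)$ and $\pi(L)=X\in\cA$.
A block of $\dS_{\cL}$ containing $L$ would project onto $X$, which is in no
class $\cL_P$. So the blocks containing $L$ are the graphs of the extensions of
$h$ to a 3-subspace $Y$ with $h\in C_{X,Y}$. If $h\in C_X$, that is, if
$L\in\dS_{\cA}$, there is no such $Y$. Otherwise there is exactly one, and $h$
has $|K|=q^2$ extensions to it.

\smallskip
\noindent{\bf Case 3:} $L=\Gamma(h)$ and $\pi(L)=M\in\cL_P$.
Exactly one block of $\dS_{\cL}$ contains $L$, namely $L+P$. If a block of
$\dS_{\cD}$ with pair $(X,Y)$ contains $L$, then $M\subset Y$, so $X\cap M$ is
a 1-subspace $\Span{x}$ and $Y=X+M$. There are $q+1$ members $X$ of $\cA$
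meeting $M$ in this way, one for each 1-subspace of $M$. For each of them, a
map $f\in C_{X,Y}$ and the map $h$ have a common extension to $Y=X+M$ if and
only if $f(x)=h(x)$, and the extension is then unique. By (P2) there are $q-1$
such maps $f$. The total is $1+(q+1)(q-1)=q^2$.
\end{proof}

To see that this includes the theorem of Etzion and Hooker as they state it, we
translate their notation. In~\cite{EtHo18}, $U$ is spanned by the first four
unit vectors of $\F_q^6$ and $K=\Span{e_5,e_6}$.

\begin{itemize}
\item They partition the 2-subspaces of $U$ into a spread $\cA$ and families
$\cB$ and $\cC_\xi$, $\xi\in\F_q$, each a union of $q$ disjoint spreads. Thus
(P1) holds with $\cL_{\Span{e_6}}=\cB$ and $\cL_{\Span{e_5+\xi e_6}}=\cC_\xi$.
From a member $\Span{x,y}$ of $\cB$ or of $\cC_\xi$ they form, respectively,
$$
\Span{x+\beta e_5,\; y+\gamma e_5,\; e_6}
\quad\text{or}\quad
\Span{x+\beta e_6,\; y+\gamma e_6,\; e_5+\xi e_6},
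$$
for all $\beta,\gamma\in\F_q$. These are all the 3-subspaces with the given
projection and the prescribed intersection with $K$. Hence their
$\dS_{\cB}\cup\dS_{\cC}$ is $\dS_{\cL}$.

\item They write $X\in\cA$ as a matrix with one column from each 1-subspace of
$X$. A matrix of their extension space lists the values of a map
$f\in\Hom(X,K)$ on these columns, and appending it gives $\Gamma(f)$. Their
extension code is one in our sense, and taking it as $C_X$ gives their
$\dS_{\cA}$. To each $Y\supset X$ they assign $q-1$ of its other cosets, as in
Lemma~\ref{lem:P2}. Each map in these cosets is extended to $Y$ by all $q^2$
values on one further basis vector. Hence their $\dS_{\cD}$ is the set defined
above.
\end{itemize}

\begin{cor}[{\cite[Theorem~3]{EtHo18}}]
For all choices allowed in the construction of Etzion and Hooker, their sets
$\dS_0\cup\dS_{\cA}$ and $\dS_{\cB}\cup\dS_{\cC}\cup\dS_{\cD}$ are a derived
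and a residual $q$-Fano plane, respectively.
\end{cor}

The abundance of these designs follows as well.

\begin{cor}
For every prime power $q$, some spread of $\F_q^6$ has at least
$((q+1)!)^{q^2+1}$ distinct residual $q$-Fano planes.
\end{cor}

\begin{proof}
Take the partitions of Lemmas~\ref{lem:P1} and~\ref{lem:P2}. For each of the
$q^2+1$ members $X$ of $\cA$, permute the $q+1$ classes $C_{X,Y}$ arbitrarily.
This preserves (P2) and the spread $\dS_0\cup\dS_{\cA}$. Different choices give
different designs, since $C_{X,Y}$ is the set of restrictions to $X$ of the
maps $g\in\Hom(Y,K)$ whose graphs are blocks.
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclude}

The existence of residual $q$-Fano planes comes down to counting the solutions
$c$ of $\det(a,b,c)=1$. The correctness of the general construction comes down
to (P1) and to counting the solutions $f$ of $f(x)=z$. In particular, the
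classes $\cL_P$ need not split into spreads, and the classes of maps need not
be unions of cosets. Neither argument decides whether a $q$-Fano plane exists.
We end with two questions.

\begin{itemize}
\item Does every spread of $\F_q^6$ have a residual $q$-Fano plane?

\item Is any design given by Theorem~\ref{thm:main} the residual of an actual
$q$-Fano plane? For the designs built from a parallelism this was asked
in~\cite{EtHo18}.
\end{itemize}

\end{document}
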